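# An equivariant tree-inversion formula for parking functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gaydarov and Hopkins expressed the reversed sum enumerator of vector parking functions as a sum over trees with weighted inversions. We strengthen their theorem in two directions. We obtain the whole graded $\mathfrak S_n$-character from tree inversions, and we replace vectors by arbitrary monotone threshold systems. We also answer the three questions at the end of their paper. As an application, we prove the two Theta trees conjectures of D'Adderio, Iraci, Le Borgne, Romero and Vanden Wyngaerd.

## 1. Introduction

Let $\mathbb N=\{0,1,\dots\}$, $[n]=\{1,\dots,n\}$ and $[k]_q=1+q+\dots+q^{k-1}$. For $\mathbf x\in\mathbb N^n$ put $u_k=x_1+\dots+x_k$. A sequence $\alpha\in\mathbb N^n$ is an *$\mathbf x$-parking function* if its $k$th smallest entry is less than $u_k$ for every $k$. Write $\mathrm{PF}(\mathbf x)$ for the set of these sequences, and put
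$$|\alpha|=\sum_j\alpha_j,\qquad \mathrm{rsum}(\alpha)=\sum_k(u_k-1)-|\alpha|,\qquad \mathrm{Asc}(\alpha)=\{j:\alpha_j<\alpha_{j+1}\}.$$

Trees have vertex set $\{0\}\cup[n]$ and root $0$. For $i\in[n]$, let $p(i)$ be the parent of $i$, and let $T_i$ consist of $i$ and its descendants. Put $\mathrm{inv}_i(T)=\#\{j\in T_i:j<i\}$ and $\mathrm{inv}(T)=\sum_i\mathrm{inv}_i(T)$. Once the children of every vertex are ordered, the tree has a preorder $v_0=0,v_1,\dots,v_n$. We write $\mathrm{pos}(v_k)=k$.

### 1.1. Known results

The main theorem of Gaydarov and Hopkins [GH], written in terms of labelled trees with children in decreasing order, is
$$\sum_{\alpha\in \mathrm{PF}(\mathbf x)}q^{\mathrm{rsum}(\alpha)}=\sum_T\prod_{i=1}^n q^{\,x_{\mathrm{pos}(p(i))+1}\,\mathrm{inv}_i(T)}\,\big[x_{\mathrm{pos}(p(i))+1}\big]_q. \tag{1}$$
It extends results of Kreweras [Kr] for $\mathbf x=(1,\dots,1)$ and Yan [Y] for $\mathbf x=(a,b,\dots,b)$. A separate formula for graphical parking functions is due to Perkinson, Yang and Yu [PYY], and was extended to multigraphs in [GH]. Tree bijections for digraphs appear in [CPy], and orbit counts by trees for quivers appear in [ER].

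Later work treats other statistics on classical parking functions [C+, De] and on vector parking functions [FLL]. To my knowledge, (1) has remained the strongest inversion formula for arbitrary $\mathbf x$. The $\mathfrak S_n$-character of $\mathrm{PF}(\mathbf x)$ is known as a sum over orbits [ALW, PV], but (1) gives only its graded dimension. An inversion formula even for the trivial component is posed as an open problem in [GH, §5].

### 1.2. New results

A *coloured tree* is a tree with a function $c:[n]\to\mathbb N$. Order siblings by decreasing colour, breaking ties by decreasing label. Call the coloured tree an *$\mathbf x$-tree* if $c(i)<x_{\mathrm{pos}(p(i))+1}$ for all $i$. Define
$$D(T)=\{j\in[n-1]: j\text{ precedes }j+1\text{ in preorder}\}.$$
Let $F_D=\sum X_{i_1}\cdots X_{i_n}$ be the fundamental quasisymmetric function, summed over $i_1\le\dots\le i_n$ with $i_j<i_{j+1}$ for $j\in D$. Let $\mathrm{ch}$ denote the Frobenius characteristic.

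**Theorem A.** *For every $\mathbf x\in\mathbb N^n$ there is an explicit bijection $T\mapsto\alpha$ from $\mathbf x$-trees to $\mathrm{PF}(\mathbf x)$ with*
$$\mathrm{rsum}(\alpha)=\mathrm{inv}(T)+\sum_i c(i)|T_i|,\qquad \mathrm{Asc}(\alpha)=D(T).$$
*Consequently*
$$\sum_d q^d\,\mathrm{ch}\,\mathbb C\{\alpha\in \mathrm{PF}(\mathbf x):\mathrm{rsum}(\alpha)=d\}=\sum_{\mathbf x\text{-trees }T}q^{\mathrm{inv}(T)+\sum_i c(i)|T_i|}F_{D(T)}. \tag{2}$$

The left side of (1) is the coefficient of $X_1\cdots X_n$ in (2).

Both (1) and (2) follow from one general theorem. A *threshold system* $f$ assigns a number $f_j(S)\in\mathbb N$ to each $j\in[n]$ and $S\subseteq[n]\setminus\{j\}$, with $f_j(S)\le f_j(S')$ whenever $S\subseteq S'$. Put
$$\mathrm{PF}(f)=\{\alpha\in\mathbb N^n:\text{ for each }S\subsetneq[n]\text{ some }j\notin S\text{ has }\alpha_j<f_j(S)\}.$$
These sequences index the standard monomials of the monotone monomial ideals of Postnikov and Shapiro [PS] that have one generator for each nonempty subset of $[n]$. They include the following families.

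- Vector parking functions, with $f_j(S)=u_{|S|+1}$.
- Parking functions of multigraphs and digraphs, with $f_j(S)$ the number of edges from $S\cup\{0\}$ to $j$.
- Multidimensional vector parking functions [SY] and hypergraph parking functions [B+].

Fix any strict total order $\lhd$ on $[n]\times\mathbb N$. In a coloured tree, put a vertex $i$ before its sibling $j$ if $(i,c(i))\lhd(j,c(j))$. Two orders will matter:

- *label-first:* $(i,c)\lhd(j,d)$ if $i>j$, or if $i=j$ and $c>d$;
- *colour-first:* $(i,c)\lhd(j,d)$ if $c>d$, or if $c=d$ and $i>j$.

Let $S_k=\{v_1,\dots,v_k\}$ in the resulting preorder, and define
$$\omega_T(0,j)=f_j(\varnothing),\qquad \omega_T(v_k,j)=f_j(S_k)-f_j(S_{k-1})\quad(1\le k<\mathrm{pos}(j)).$$
Call $T$ *admissible* if $c(j)<\omega_T(p(j),j)$ for all $j$. Its inversion count at $j$ is
$$\kappa_j(T)=\sum_{i\in[n]:\,j\in T_i}\#\{d\in\mathbb N: d<\omega_T(p(i),j),\ (i,c(i))\lhd(j,d)\}.$$
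Finally, call $j$ and $j+1$ *twins* if $f_j(S)=f_{j+1}(S)$ for every $S$ containing neither.

**Theorem B.** *Let $f$ be any threshold system.*

*(a) For every order $\lhd$, the formula*
$$\alpha_j(T)=f_j(S_{\mathrm{pos}(j)-1})-1-\kappa_j(T) \tag{3}$$
*defines a bijection from admissible coloured trees to $\mathrm{PF}(f)$.*

*(b) Use the colour-first order. If $j$ and $j+1$ are twins, then $\alpha_j(T)<\alpha_{j+1}(T)$ if and only if $j$ precedes $j+1$ in preorder.*

We also prove the following.

- An inversion formula for weakly increasing $\mathbf x$-parking functions (Corollary 4). This answers Question 2 of [GH, §5].
- An involution on trees that evaluates (1) at $q=-1$ (Theorem 5). This answers Question 1.
- An equivariant bijection explaining the numerical coincidence in Question 3 (Theorem 6).
- The Theta trees conjecture and the symmetric Theta trees conjecture of [D+] (Theorem 7).

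The proof of Theorem B builds on depth-first burning [PYY] and on the idea from [GH] of creating edges during the search. The colour statistic in Theorem A is modelled on Yan's [Y]. The new ingredient is to interleave parallel edges colour by colour, which makes the search detect ascents.

## 2. Proof of Theorem B

Fix $\alpha\in\mathbb N^n$. Call $S\subseteq[n]$ *closed* if $\alpha_j\ge f_j(S)$ for all $j\notin S$. Call $S$ *burnable* if it has an ordering $j_1,\dots,j_k$ with $\alpha_{j_i}<f_{j_i}(\{j_1,\dots,j_{i-1}\})$ for all $i$. The following is the usual burning criterion.

**Lemma 1.** *Every burnable set is contained in every closed set. Exactly one set $S(\alpha)$ is both burnable and closed. Moreover, $\alpha\in\mathrm{PF}(f)$ if and only if $[n]$ is burnable.*

*Proof.* Let $C$ be closed. If $j_i$ were the first element of a burnable set lying outside $C$, monotonicity would give $\alpha_{j_i}<f_{j_i}(C)$, a contradiction. A maximal burnable set is closed, so $S(\alpha)$ exists. It is unique by the containment just proved. Finally, $\alpha\in\mathrm{PF}(f)$ means that $[n]$ is the only closed set. ∎

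**From parking functions to trees.** Given $\alpha\in\mathrm{PF}(f)$, run $\mathrm{Visit}(0)$, where $\mathrm{Visit}(v)$ is the following procedure.

1. Let $S$ be the set of nonroot vertices visited so far, including $v$ if $v\ne0$. List in the order $\lhd$ all pairs $(j,d)$ with $j\in[n]\setminus S$ and $0\le d<f_j(S)-f_j(S\setminus\{v\})$. For $v=0$ use the bound $f_j(\varnothing)$ instead. The list is never changed afterwards.
2. Read the list. Reading $(j,d)$ is called a *shot* at $j$. If it is the $(\alpha_j+1)$st shot at $j$ in the whole run, set $p(j)=v$ and $c(j)=d$, and run $\mathrm{Visit}(j)$ before continuing.

Each vertex is visited at most once, so the run ends. Let $S$ be the final set of visited nonroot vertices. By telescoping, each $j\notin S$ has received exactly $f_j(S)$ shots, so $\alpha_j\ge f_j(S)$. Thus $S$ is closed, and $S=[n]$.

We obtain a coloured tree $T=T(\alpha)$. Children are visited in the order prescribed by $\lhd$, so the vertices are visited in preorder. The list made at $v_k$ is therefore
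$$\mathcal L_k(T)=\{(j,d):\mathrm{pos}(j)>k,\ 0\le d<\omega_T(v_k,j)\}.$$
In particular, $T$ is admissible.

**From trees to parking functions.** Let $T$ be any admissible tree. Define the *tour* of $v_k$ recursively. It reads $\mathcal L_k(T)$ in the order $\lhd$. Immediately after reading $(i,c(i))$ for a child $i$ of $v_k$, it *enters* $i$ and performs the tour of $i$. By admissibility all these pairs occur in the list. Hence the tour of the root enters every nonroot vertex, in preorder.

The total number of shots at $j$ in this tour is
$$\sum_{k<\mathrm{pos}(j)}\omega_T(v_k,j)=f_j(S_{\mathrm{pos}(j)-1}).$$
Consider the moment when $j$ is entered. Each earlier vertex that is not an ancestor of $j$ has finished its list. Each ancestor is $p(i)$ for a unique $i$ with $j\in T_i$, and it has read its list up to and including $(i,c(i))$. So exactly $\kappa_j(T)$ shots at $j$ remain. By (3),
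$$\text{the tour enters }j\text{ at the }(\alpha_j(T)+1)\text{st shot at }j. \tag{4}$$
In particular $\alpha_j(T)\ge0$. By (3), the preorder shows that $[n]$ is burnable for $\alpha(T)$. Hence $\alpha(T)\in\mathrm{PF}(f)$.

**The maps are inverse.** The run on $\alpha$ is the tour of $T(\alpha)$, so (4) gives $\alpha(T(\alpha))=\alpha$.

Conversely, compare the run on $\alpha(T)$ with the tour of $T$. As long as they agree, they have the same lists and make the same next shot. By (4), this shot starts a visit in the run exactly when it enters a vertex in the tour. By induction they agree throughout, so $T(\alpha(T))=T$. This proves (a).

**Twins.** Use the colour-first order, and let $j,j+1$ be twins. A list made before either is visited contains $(j+1,d)$ if and only if it contains $(j,d)$. These two pairs are consecutive in the list, in that order. If the shot $(j+1,d)$ does not start a visit, the very next shot is therefore $(j,d)$.

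So until one of the twins is visited, the shots at them alternate $j+1,j,j+1,j,\dots$. Hence $j$ is visited first exactly when $\alpha_j<\alpha_{j+1}$. This proves (b). ∎

## 3. Enumerators and characters

For vectors and for undirected multigraphs, the sum $\sum_k f_{v_k}(S_{k-1})$ does not depend on the tree. It equals $\sum_k u_k$ for a vector, and $\#E(G)$ for a multigraph, where $\mathrm{rsum}(\alpha)=\#E(G)-n-|\alpha|$. In both cases (3) gives
$$\mathrm{rsum}(\alpha(T))=\sum_j\kappa_j(T). \tag{5}$$

### 3.1. The label-first order

Here the preorder does not depend on the colours, and
$$\kappa_j(T)=c(j)+\sum_{i>j:\ j\in T_i}\omega_T(p(i),j).$$
For vectors, $\omega_T(v_k,j)=x_{k+1}$. Using (5) and summing over the colours gives exactly (1). For multigraphs, $\omega_T$ is the edge multiplicity, and we recover the multigraph theorem of [GH]. For general $f$, summing over the colours gives a multigraded formula.

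**Corollary 2.** *For every threshold system,*
$$\sum_{\alpha\in\mathrm{PF}(f)}\prod_j z_j^{\alpha_j}=\sum_T\prod_j z_j^{b_j(T)}\,[\omega_T(p(j),j)]_{z_j},$$
*where $T$ runs over uncoloured trees with children in decreasing order, and*
$$b_j(T)=f_j(S_{\mathrm{pos}(j)-1})-\sum_{i\ge j:\ j\in T_i}\omega_T(p(i),j).$$

This also computes the graded trace of every automorphism of $f$, meaning a permutation $\sigma$ with $f_{\sigma(j)}(\sigma S)=f_j(S)$. Define a threshold system on the cycles $O$ of $\sigma$ by $f^\sigma_O(\mathcal S)=f_j(\bigcup\mathcal S)$, for any $j\in O$.

If $\sigma$ fixes $\alpha$, then it fixes $S(\alpha)$, by the uniqueness in Lemma 1. Such an $\alpha$ is therefore parking exactly when no proper union of cycles is closed. Thus the fixed points of $\sigma$ on $\mathrm{PF}(f)$ are identified with $\mathrm{PF}(f^\sigma)$. The trace, graded by $|\alpha|$, is given by Corollary 2 for $f^\sigma$ at $z_O=q^{|O|}$.

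### 3.2. The colour-first order

*Proof of Theorem A.* Since $\omega_T(v_k,j)=x_{k+1}$, the admissible trees are the $\mathbf x$-trees. The term indexed by $i$ in $\kappa_j(T)$ equals $c(i)+1$ if $i>j$, and $c(i)$ otherwise. Hence $\sum_j\kappa_j(T)=\mathrm{inv}(T)+\sum_i c(i)|T_i|$. All consecutive vertices are twins. The first assertion now follows from (5) and Theorem B.

Let $\mathcal O$ be an $\mathfrak S_n$-orbit of words with letter multiplicities $\mu$. Its Frobenius characteristic is $h_\mu$, and
$$h_\mu=\sum_{\alpha\in\mathcal O}F_{\mathrm{Asc}(\alpha)}. \tag{6}$$
Indeed, the coefficient of $X^\nu$ on the right counts the words in $\mathcal O$ that weakly decrease on consecutive blocks of lengths $\nu_1,\nu_2,\dots$. These correspond to $\mathbb N$-matrices with margins $\mu$ and $\nu$, whose number is the coefficient of $X^\nu$ in $h_\mu$. Since $\mathrm{rsum}$ is constant on orbits, summing (6) over orbits proves (2). ∎

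For example, when $n=2$, formula (2) has the Schur expansion
$$\Big(\tbinom{x_1+1}{2}_q+q[x_1]_{q^2}[x_2]_q\Big)s_2+\Big(q\tbinom{x_1}{2}_q+[x_1]_{q^2}[x_2]_q\Big)s_{11}.$$
The two coefficients add up to $[x_1]_q^2+(1+q^{x_1})[x_1]_q[x_2]_q$, which is (1).

The change of order is needed. For $\mathbf x=(2,0)$, every admissible label-first tree has preorder $0,2,1$, although $(0,1)$ is a parking function with an ascent.

**Corollary 3.** *Split $[n]$ into intervals $J_1,\dots,J_s$, and suppose $f$ is invariant under $\mathfrak S_{J_1}\times\dots\times\mathfrak S_{J_s}$. The Frobenius characteristic of $\mathbb C\,\mathrm{PF}(f)$, graded by $|\alpha|$, is*
$$\sum_T q^{|\alpha(T)|}\prod_{r=1}^sF_{D_r(T)}(X^{(r)}).$$
*Here $T$ runs over admissible colour-first trees. The $r$th factor has degree $|J_r|$, and $k\in D_r(T)$ if the $k$th element of $J_r$ precedes the $(k+1)$st in preorder.*

*Proof.* Consecutive elements of $J_r$ are twins. Every orbit is a product of orbits of the groups $\mathfrak S_{J_r}$. Apply (6) to each factor, and then apply Theorem B. ∎

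**Corollary 4.** *The reversed sum enumerator of weakly increasing $\mathbf x$-parking functions is the sum of $q^{\mathrm{inv}(T)+\sum_i c(i)|T_i|}$ over the $\mathbf x$-trees with preorder $0,n,n-1,\dots,1$. Explicitly, it equals*
$$\sum_P\ \prod_{k=0}^{n-1}\ \sum_{x_{k+1}>c_1\ge\dots\ge c_d\ge0}q^{\sum_{r=1}^d((c_r+1)n_r-1)}.$$
*Here $P$ runs over rooted plane trees with $n+1$ vertices. In the $k$th factor, $n_1,\dots,n_d$ are the sizes, from left to right, of the subtrees at the children of $v_k$. A leaf contributes the factor $1$.*

*Proof.* Reversing the words, we may count weakly decreasing parking functions instead. By Theorem A these correspond to trees with $D(T)=\varnothing$, that is, with the stated preorder. The labels of such a tree are determined by its plane shape, and $\mathrm{inv}_i(T)=|T_i|-1$. The sibling order requires exactly that colours weakly decrease from left to right. ∎

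## 4. The values $q=0$ and $q=-1$

In this section children are in decreasing order. At $q=0$, formula (1) counts the increasing trees in which $x_{\mathrm{pos}(v)+1}>0$ for every non-leaf $v$.

Let $\mathcal T_{\mathbf x}$ be the set of trees in which $x_{\mathrm{pos}(v)+1}$ is odd for every non-leaf $v$. At $q=-1$, a tree contributes $(-1)^{\mathrm{inv}(T)}$ to (1) if it lies in $\mathcal T_{\mathbf x}$, and $0$ otherwise.

Let $\mathcal P(u)$ be the set of $\pi\in\mathfrak S_n$ such that, with $\pi_0=0$,
$$\pi_{i-1}<\pi_i\iff u_i\text{ is odd}\qquad(1\le i\le n).$$

**Theorem 5.** *There is an explicit involution on $\mathcal T_{\mathbf x}$ that changes $\mathrm{inv}$ by $\pm1$ away from its fixed points. The fixed points are increasing trees, and they are in bijection with $\mathcal P(u)$.*

Thus (1) equals $\#\mathcal P(u)$ at $q=-1$, which is the evaluation of Chebikin and Postnikov [CPo].

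*Proof.* Reducing $\mathbf x$ modulo 2 changes neither $\mathcal T_{\mathbf x}$ nor $\mathcal P(u)$, so assume $\mathbf x\in\{0,1\}^n$. Then $\mathcal T_{\mathbf x}$ is the set of $\mathbf x$-trees, all colours being $0$. Theorem A identifies it with $\mathrm{PF}(\mathbf x)$, carrying $\mathrm{inv}$ to $\mathrm{rsum}$.

Write $\mathrm{PF}[u_1,\dots,u_n]$ for $\mathrm{PF}(\mathbf x)$. We use the classical decomposition by the last entry. Let $b_1\le\dots\le b_{n-1}$ be the rearrangement of $\alpha_1,\dots,\alpha_{n-1}$. Let $k$ be least with $b_k\ge u_k$, or let $k=n$ if there is no such index. Then $A=\{j<n:\alpha_j<u_k\}$ has $k-1$ elements. Put $A'=[n-1]\setminus A$.

A parking function has at least $k$ entries below $u_k$. It follows that
$$\alpha|_A\in\mathrm{PF}[u_1,\dots,u_{k-1}],\quad 0\le\alpha_n<u_k,\quad \alpha|_{A'}-u_k\in\mathrm{PF}[u_{k+1}-u_k,\dots,u_n-u_k].$$
Conversely, any such data give a parking function with the same $k$ and $A$. Its reversed sum is $u_k-1-\alpha_n$ plus the reversed sums of the two smaller parking functions.

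Define the involution recursively, keeping $A$ fixed. The empty sequence is a fixed point. If $\alpha_n$ belongs to a pair $\{2s,2s+1\}\subseteq\{0,\dots,u_k-1\}$, replace it by the other member of the pair. Otherwise $u_k$ is odd and $\alpha_n=u_k-1$. In that case apply the involution to the first smaller parking function or, if that one is fixed, to the second.

This is an involution, and each nontrivial move changes $\mathrm{rsum}$ by $\pm1$. A fixed point consists of an index $k$ with $u_k$ odd, a $(k-1)$-subset $A\subseteq[n-1]$, and two smaller fixed points. By induction its reversed sum is $0$, so its tree is increasing.

The set $\mathcal P(u)$ has the same recursive description. Write $\pi=\pi'\,n\,\pi''$ with $n$ in position $k$, and let $A$ be the set of letters of $\pi'$. Then $\pi\in\mathcal P(u)$ exactly when all of the following hold:

- $u_k$ is odd;
- the standardization of $\pi'$ lies in $\mathcal P(u_1,\dots,u_{k-1})$;
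- the standardization of $\pi''$, with the order of its values reversed, lies in $\mathcal P(u_{k+1}-u_k,\dots,u_n-u_k)$.

Induction gives the bijection. ∎

The involution passes through the burning bijection and can change the plane shape. Some change of shape is unavoidable: for $\mathbf x=(1,1,1)$ one shape contributes $1+2q$ to (1), which is negative at $q=-1$.

## 5. The exceptional equalities

Let $a\ge1$, $b,m\ge2$ and $n=bm-1$. The digraph $G(a,b,m)$ on $\{0,\dots,n\}$ has $a$ arcs $i\to j$ whenever $j\equiv i+1\pmod b$. The map $i\mapsto-i\bmod bm$ reverses all arcs, so the orientation convention for its parking functions is immaterial. Let $\mathbf y(a,b,m)\in\mathbb N^n$ have partial sums $u_k=a\lceil k/b\rceil$.

Question 3 of [GH] asks for a bijection between $\mathrm{PF}(G(a,b,m))$ and $\mathrm{PF}(\mathbf y(a,b,m))$. (For $b=1$ the two sets coincide.) On either side, $\alpha$ is parking if and only if $(\lfloor\alpha_j/a\rfloor)_j$ is parking for $a=1$. Carrying the remainders modulo $a$ along unchanged, we may assume $a=1$.

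Let $C_r=\{j\in[n]:j\equiv r\pmod b\}$. For $\alpha\in\mathbb Z^n$ put
$$g_r=\Big\lfloor\frac1m\sum_{j\in C_r}\alpha_j\Big\rfloor,\qquad s_r=g_r+\dots+g_{b-1}\qquad(1\le r\le b-1),$$
and put $s_0=0$.

**Theorem 6.** *Given $\alpha\in\mathrm{PF}(G(1,b,m))$, subtract $s_r$ from its entries in $C_r$, for each $r$. Then add a common constant to all entries and reduce modulo $m$. Exactly one constant modulo $m$ yields an element of $\mathrm{PF}(\mathbf y(1,b,m))$. The resulting map is a bijection, and it commutes with $\mathfrak S_{C_0}\times\dots\times\mathfrak S_{C_{b-1}}$.*

*Proof.* Let $Q=(\mathbb Z/m)^n/\langle(1,\dots,1)\rangle$, a set of size $m^{n-1}$. Suppose a word in $\{0,\dots,m-1\}^n$ has $N_i$ entries equal to $i$. It is a $\mathbf y$-parking function exactly when all proper partial sums of $(N_0-b,\dots,N_{m-1}-b)$ are nonnegative. The total sum is $-1$. By the cycle lemma, exactly one cyclic rotation has this property. So $\mathrm{PF}(\mathbf y)$ is a set of representatives for $Q$, as in Pollak's classical argument.

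Let $\Lambda\subseteq\mathbb Z^n$ be generated by the rows of the reduced Laplacian,
$$\lambda_i=m\mathbf 1_{\{i\}}-\mathbf 1_{C_{r+1}}\qquad(i\in C_r).$$
We recall why $\mathrm{PF}(G)$ is a set of representatives for $\mathbb Z^n/\Lambda$. Suppose $\alpha,\alpha'$ are distinct parking functions with $\alpha-\alpha'=\sum_i z_i\lambda_i$, where $z_i\in\mathbb Z$. Put $z_0=0$. After exchanging $\alpha$ and $\alpha'$ if necessary, $\max z>0$. Let $S=\{j\in[n]:z_j<\max z\}$. For $j\in[n]\setminus S$,
$$\alpha_j\ge\alpha_j-\alpha'_j=\sum_{i\to j}(z_j-z_i)\ge f_j(S),$$
a contradiction. So distinct parking functions lie in distinct cosets. By Theorem B and the matrix-tree theorem, $\#\mathrm{PF}(G)=[\mathbb Z^n:\Lambda]$, so every coset occurs.

The eigenvalues of the full Laplacian are $m$, with multiplicity $bm-b$, and the numbers $m(1-\zeta)$ with $\zeta^b=1$. The product of the nonzero eigenvalues is $bm^{bm-1}$. This is the sum of the $bm$ principal minors of order $n$, which are equal by vertex-transitivity. Hence $[\mathbb Z^n:\Lambda]=m^{bm-2}=\#Q$.

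Define $\Psi:\mathbb Z^n\to Q$ by $\Psi(\alpha)_j=\alpha_j-s_r$ for $j\in C_r$. Consider the effect of adding $\lambda_i$ to $\alpha$, where $i\in C_r$.

- If $0\le r\le b-2$, then $s_{r+1}$ drops by $1$ and the other $s$-values are unchanged. The entries in $C_{r+1}$ also drop by $1$. So no coordinate of $\Psi$ changes modulo $m$.
- If $r=b-1$, then $s_1,\dots,s_{b-1}$ rise by $1$ and the entries in $C_0$ drop by $1$. So every coordinate of $\Psi$ drops by $1$ modulo $m$.

Thus $\Psi$ is well defined on $\mathbb Z^n/\Lambda$. It is surjective, because every residue vector has a lift with $g_1=\dots=g_{b-1}=0$. It is therefore bijective. Equivariance is clear from the definition. ∎

For $b=2$, composing with Theorem B gives the requested bijection between spanning trees of $K_{m,m}$ and "even parking functions".

## 6. The Theta trees conjectures

### 6.1. Statement

A *type* is a pair $\tau=(w,h)$, consisting of a label and a level. Two types are *compatible* if $(w-w')(h-h')>0$. Order types by setting $(w,h)<(w',h')$ if $w<w'$, or if $w=w'$ and $h>h'$.

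For $r\ge0$, an *$r$-rooted tiered tree* is a finite rooted tree with typed vertices, taken up to isomorphism, such that:

- the root has type $(r,0)$, and all other vertices have positive label and level;
- adjacent vertices have compatible types;
- siblings have distinct types.

Let $\mathrm{tinv}(T)$ count the pairs $(i,j)$ of nonroot vertices such that $j$ is a descendant of $i$, has smaller type than $i$, and is compatible with $p(i)$. Put
$$I_r=\sum_Tq^{\mathrm{tinv}(T)}\prod_{v\ne\text{root}}X_{w(v)}Y_{h(v)},$$
summed over $r$-rooted tiered trees.

Let $M=(1-q)(1-t)$. Write $a,l,a',l'$ for the arm, leg, coarm and coleg of a cell of a partition $\mu$. With the sum and products taken over cells, set
$$B_\mu=\sum q^{a'}t^{l'},\qquad \Pi_\mu=\prod_{(a',l')\ne(0,0)}(1-q^{a'}t^{l'}),\qquad W_\mu=\prod(q^a-t^{l+1})(t^l-q^{a+1}).$$
The operators $\Delta_{e_1}$ and $\Pi$ multiply the modified Macdonald polynomial $\widetilde H_\mu$ by $B_\mu$ and $\Pi_\mu$ respectively. In plethystic notation,
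$$\Theta_ge_1=\Pi\big(g[X/M]\,e_1\big),\qquad \Xi g=M\Delta_{e_1}\Pi\,g[X/M].$$

**Theorem 7.** *For every nonempty composition $\beta$,*
$$\Theta_{e_\beta}e_1\big|_{t=1}=[Y^\beta]\sum_{r\ge1}X_rI_r,\qquad \Xi e_\beta\big|_{t=1}=[Y^\beta]\,I_0.$$

Both identities were conjectured in [D+]. That paper proves the first for $\beta=(1,\dots,1)$ and at the level of Hilbert series. Caraceni and Iraci [CI] proved the second at $q=0$. Other expansions at $t=1$ are given in [IR], by lattice paths, and in [HT], by LLT polynomials indexed by trees. I know of no earlier proof of the two identities in full. They differ from the "Theta conjecture" on decorated Dyck paths.

Write $(q)_k=\prod_{i=1}^k(1-q^i)$. We use two standard facts [GaH, Hag]:
$$e_n[XY/M]=\sum_{\mu\vdash n}\frac{\widetilde H_\mu[X]\,\widetilde H_\mu[Y]}{W_\mu}, \tag{7}$$
$$\widetilde H_\mu[X]\big|_{t=1}=\prod_iH_{\mu_i}(X),\qquad\text{where } H_k(X)=\sum_{|\gamma|=k}\frac{(q)_k}{\prod_w(q)_{\gamma_w}}X^\gamma. \tag{8}$$

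### 6.2. Proof

**Step 1: from tiered trees to parking functions.** Fix $r$. Let $N=(N_\tau)$ be a finitely supported array of nonnegative integers, indexed by types with positive entries. Let $G_N$ be the compatibility graph on a root of type $(r,0)$ and $N_\tau$ vertices of each type $\tau$. Number its nonroot vertices in weakly increasing order of type. Let $\rho_r(N)$ be the degree of the root, and let $\varepsilon(N)$ be the number of edges avoiding the root.

Call a sequence *strict* if it strictly increases along the vertices of each type. Let $R_N(q)=\sum q^{|\alpha|}$, summed over strict $G_N$-parking functions, with $R_0=1$.

Given a tiered tree with type multiplicities $N$, order siblings by decreasing type. Number the vertices of each type increasingly in preorder, as in [CI]. This gives a spanning tree of $G_N$ in which $j$ precedes $j+1$ whenever they have the same type. Conversely, such a spanning tree has no siblings of equal type, because larger siblings come first. So this construction is a bijection.

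A descendant of $i$ with the same type as $i$ has a larger number than $i$. Hence $\mathrm{tinv}=\sum_j\kappa_j$. Consecutive vertices of equal type are twins. By Theorem B and (5), the $\mathrm{tinv}$-enumerator of these tiered trees is
$$I_{r,N}=q^{\varepsilon(N)+\rho_r(N)-|N|}R_N(1/q). \tag{9}$$

**Step 2: a quotient formula.** We decompose an arbitrary sequence at its largest parking part, as in [KY]. All strict sequences in $\mathbb N^{|N|}$ have sum enumerator
$$E_N(q)=\prod_\tau\frac{q^{\binom{N_\tau}2}}{(q)_{N_\tau}}.$$
For such a sequence $\alpha$, let $S=S(\alpha)$ be as in Lemma 1. Let $d_\tau$ be the number of vertices of $S\cup\{0\}$ compatible with $\tau$. Entries of type $\tau$ are less than $d_\tau$ inside $S$, and at least $d_\tau$ outside $S$. Thus $S$ consists of the first $K_\tau$ vertices of each type, for some $K\le N$. Moreover $\alpha|_S$ is a strict $G_K$-parking function.

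Conversely, extend any strict $G_K$-parking function by strictly increasing entries at least $d_\tau$ in each type $\tau$. The result is strict, and the set $S$ is both burnable and closed for it. Therefore
$$E_N(q)=\sum_{K\le N}R_K(q)\,q^{\sum_\tau(N_\tau-K_\tau)d_\tau}\,E_{N-K}(q). \tag{10}$$
The exponent counts the edges leaving $S\cup\{0\}$. It equals
$$\rho_r(N)-\rho_r(K)+\varepsilon(N)-\varepsilon(K)-\varepsilon(N-K).$$

Put $\phi_N=(-1)^{|N|}q^{\varepsilon(N)}/\prod_\tau(q)_{N_\tau}$, so that $E_N(1/q)=q^{|N|-\varepsilon(N)}\phi_N$. Equation (10) is an identity of rational functions. Replace $q$ by $1/q$, multiply by $q^{\varepsilon(N)+\rho_r(N)-|N|}$, and use (9). This gives
$$q^{\rho_r(N)}\phi_N=\sum_{K\le N}I_{r,K}\,\phi_{N-K}.$$
With $Z^N=\prod_{w,h}(X_wY_h)^{N_{(w,h)}}$, we conclude that
$$I_r=\frac{\Phi_r}{\Phi},\qquad\text{where }\ \Phi=\sum_N\phi_NZ^N,\quad \Phi_r=\sum_Nq^{\rho_r(N)}\phi_NZ^N. \tag{11}$$

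**Step 3: evaluating $\Phi$.** By MacMahon's formula, $(q)_k/\prod_w(q)_{\gamma_w}$ counts words of length $k$ and content $\gamma$ by the number of pairs of positions whose letters strictly increase.

Cut such a word into consecutive blocks of lengths $\nu_1,\nu_2,\dots$. Let $N_{(w,h)}$ be the number of letters $w$ in block $h$. Pairs in different blocks contribute $\varepsilon(N)$. Applying MacMahon's formula within each block gives
$$\frac{(q)_k}{\prod_w(q)_{\gamma_w}}=\prod_h(q)_{\nu_h}\sum_N\frac{q^{\varepsilon(N)}}{\prod_\tau(q)_{N_\tau}},$$
where $N$ has margins $\gamma$ and $\nu$. Hence the part of $\Phi$ with $|N|=k$ is
$$\Phi^{(k)}=(-1)^k\,\frac{H_k(X)H_k(Y)}{(q)_k}. \tag{12}$$

**Step 4: the limit $t\to1$.** A similar computation appears in [IR]. Let $\mu\vdash n$ have $\ell\ge1$ parts, of which $m_k$ equal $k$. The cells of arm $0$ in rows of length $k$ have legs $0,\dots,m_k-1$. So as $t\to1$,
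$$M\Pi_\mu\sim(1-q)(1-t)^\ell(\ell-1)!\prod_i(q)_{\mu_i-1},$$
$$W_\mu\sim(-1)^{n-\ell}(1-t)^\ell\prod_km_k!\prod_i(q)_{\mu_i-1}(q)_{\mu_i}.$$
Combining these with (7), (8) and (12), with operators acting on $X$, gives
$$\sum_{n\ge1}M\Pi\,e_n[XY/M]\Big|_{t=1}=(q-1)\sum_{\mu\ne\varnothing}\frac{(-1)^{\ell-1}(\ell-1)!}{\prod_km_k!}\prod_i\Phi^{(\mu_i)}=(q-1)\log\Phi. \tag{13}$$
Recall that $[Y^\beta]\,e_n[XY/M]=e_\beta[X/M]$ when $|\beta|=n$.

**Step 5: the two identities.** Inserting $\Delta_{e_1}$ multiplies the term of $\mu$ in (13) by $B_\mu|_{t=1}=\sum_i[\mu_i]_q$. Regard the $\Phi^{(k)}$ as independent variables. This multiplication is then the derivation $\Phi^{(k)}\mapsto[k]_q\Phi^{(k)}$. Since $\rho_0(N)=|N|$, it turns the right side of (13) into
$$\frac{\sum_k(q^k-1)\Phi^{(k)}}{\Phi}=\frac{\Phi_0}{\Phi}-1=I_0-1.$$
Taking the coefficient of $Y^\beta$ proves the formula for $\Xi e_\beta$.

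Finally, $\Theta_{e_\beta}e_1=M\Pi\,e_{(1,\beta)}[X/M]$. Adjoin a variable $Y_0$, and define $\Phi^+$ like $\Phi$ but allowing level $0$. Steps 3 and 4 apply unchanged, so
$$\Theta_{e_\beta}e_1\big|_{t=1}=[Y_0Y^\beta]\,(q-1)\log\Phi^+.$$
Adding one vertex of type $(r,0)$ to $N$ multiplies $\phi_N$ by $q^{\rho_r(N)}/(q-1)$. Thus
$$\Phi^+=\Phi+\frac{Y_0}{q-1}\sum_{r\ge1}X_r\Phi_r+O(Y_0^2).$$
The coefficient of $Y_0$ in $(q-1)\log\Phi^+$ is therefore $\sum_{r\ge1}X_r\Phi_r/\Phi$. By (11) this equals $\sum_{r\ge1}X_rI_r$. ∎
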